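# The largest block of the near-critical random graph: exact law, moments and sharp tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be the number of vertices in the largest block of $G(n,M)$. In the critical window we express the limit law of $n^{-1/3}L$ as a single contour integral. We prove a local limit theorem with relative error $o(1)$ for block sizes up to $o(\sqrt n)$, and we find the exact asymptotics of the upper tail. For every $M\sim n/2$ we determine the law of $L$ up to $o(1)$ in total variation, and the asymptotics of all its positive moments. The first moment corrects the critical-window formula of Rasendrahasina, Rasoanaivo and Ravelomanana.

## 1. Introduction

A block is a maximal connected subgraph without a cut vertex. Throughout, $n\to\infty$, the integer $k$ denotes a block size, and
$$M=\tfrac n2(1+\varepsilon),\quad \varepsilon\to0,\quad \nu=n^{-1/3},\quad \lambda=\varepsilon/\nu,\quad x=k\nu,\quad \mathcal E(y)=\frac12\int_y^\infty \frac{e^{-s}}s\,ds .$$
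All parameters may depend on $n$. We write $\lambda_+=\max(\lambda,0)$. The positive constants $c,C$ may change from line to line.

### Previous results

* **Below the window.** Pittel [9] found the limit law of the longest cycle for fixed $\varepsilon<0$. For $\lambda\to-\infty$, Janson's limit theorem for cycle lengths [4] gives $\mathbb P(|\varepsilon|L\le y)\to e^{-\mathcal E(y)}$.
* **In the window.** Łuczak, Pittel and Wierman [8] showed that the cores of complex components have order $n^{1/3}$ and cubic kernels. Janson, Knuth, Łuczak and Pittel [5] found the law of the excess. Addario-Berry, Broutin and Goldschmidt [1] found the scaling limit of the components. These works describe a weak limit for $\nu L$ implicitly, as an infinite mixture over cubic multigraphs.
* **Above the window.** Łuczak [7] described the block structure. Pittel and Wormald [10] proved Gaussian limit theorems for the core of the giant component.
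* **The mean.** Rasendrahasina, Rasoanaivo and Ravelomanana [11] state that $\mathbb EL\sim c_1/|\varepsilon|$ as $\lambda\to-\infty$, where $c_1=\int_0^\infty(1-e^{-\mathcal E(y)})\,dy$. For fixed $\lambda$ they state $\mathbb EL\sim c_2(\lambda)n^{1/3}$, with a formula for $c_2(\lambda)$.
* **Tails.** Sharp tails are known for the largest *component*; see [12]. For blocks I know only the numerical study [13].

### New results

Define
$$a_0=\tfrac12,\qquad a_{r+1}=\frac{3r+2}{2}\sum_{i=0}^r a_ia_{r-i},\qquad \beta(x)=\sum_{r\ge0}\frac{a_rx^{3r-1}}{(3r)!}=\frac1{2x}+\frac{x^2}{24}+\frac{x^5}{1152}+\cdots .$$
The series converges for all $x>0$ by (3) below. With $\gamma$ Euler's constant, put
$$K_\lambda(\sigma)=\frac{\sigma^3}3+\frac{\lambda\sigma^2}2-\frac{\lambda^3}6,\qquad B_y(\sigma)=\frac{\gamma+\log y}{2}+\int_0^y\Big(e^{-\sigma s}\beta(s)-\frac1{2s}\Big)ds ,$$
$$J_\lambda(y,x)=\frac1{i\sqrt{2\pi}}\int_{a-i\infty}^{a+i\infty}\big(\sigma-B_y''(\sigma)\big)\,e^{K_\lambda(\sigma)-x\sigma+B_y(\sigma)-(\sigma+\lambda)B_y'(\sigma)}\,d\sigma\qquad(a>|\lambda|). \tag{1}$$
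The function $B_y$ is entire, and $B_y',B_y''$ are bounded on vertical strips. The factor $e^{K_\lambda}$ has Gaussian decay along the contour. So (1) converges and does not depend on $a$. Set
$$F_\lambda(x)=J_\lambda(x,0),\qquad f_\lambda(x)=\beta(x)J_\lambda(x,x),\qquad \mu_q(\lambda)=\int_0^\infty x^qf_\lambda(x)\,dx .$$

**Theorem 1.**

(a) For each real $\lambda$, $f_\lambda$ is a strictly positive probability density on $(0,\infty)$ with distribution function $F_\lambda$.

(b) We have $\sum_{k\ge1}|\mathbb P(L=k)-P_k|\to0$, where
$$P_k=\begin{cases}\frac1{2k}\exp\big(-|\varepsilon|k-\mathcal E(|\varepsilon|k)\big)&\text{if }\lambda\to-\infty,\\[2pt] \nu f_\lambda(k\nu)&\text{if }\lambda=O(1),\\[2pt] (24\pi\varepsilon n)^{-1/2}\exp\big(-\frac{(k-k_0)^2}{24\varepsilon n}\big)&\text{if }\lambda\to+\infty.\end{cases}$$
Here $k_0=n(1-\rho_0)\big(1-\frac{\rho_0}{1+\varepsilon}\big)$, and $\rho_0<1$ solves $\rho_0e^{-\rho_0}=(1+\varepsilon)e^{-1-\varepsilon}$.

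(c) For every fixed $q>0$ and every sequence $M\sim n/2$,
$$\mathbb EL^q\sim \mu_q(\lambda)\,n^{q/3}.$$
In particular, $\mathbb EL\sim n^{1/3}\int_0^\infty(1-F_\lambda(x))\,dx$. Moreover,
$$\mu_q(\lambda)\sim|\lambda|^{-q}\int_0^\infty qy^{q-1}(1-e^{-\mathcal E(y)})\,dy\quad(\lambda\to-\infty),\qquad \mu_q(\lambda)\sim(2\lambda^2)^q\quad(\lambda\to+\infty).$$

**Theorem 2.**

(a) Suppose $k\to\infty$, $k^2/n\to0$ and $k\varepsilon^2\to0$. Suppose also that $\lambda$ is bounded above or that $x\ge\lambda^2$. Then
$$\mathbb P(L=k)\sim\nu f_\lambda(x).$$

(b) Let $\sigma$ be the positive root of $\sigma(\sigma+\lambda)=x$. If $x\ge\lambda_+^2$ and $x+|\lambda|\to\infty$, then
$$f_\lambda(x)\sim f^*_\lambda(x):=\beta(x)\sqrt{\frac{\sigma}{2\sigma+\lambda}}\,\exp\Big(K_\lambda(\sigma)-x\sigma+\frac{x}{2\sigma^2}-\mathcal E(x\sigma)\Big).$$

(c) Let $\lambda=O(1)$ and $x\to\infty$. If $k=o(\sqrt n)$, then
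$$\mathbb P(L\ge k)\sim\frac{2+\sqrt2}{2^{7/4}\sqrt{\pi e}}\;x^{-3/4}\exp\Big(-\frac{2-\sqrt2}3x^{3/2}+\frac\lambda2x-\frac{\lambda^2}4x^{1/2}-\frac{\lambda^3}{12}\Big). \tag{2}$$
If only $k=o(n)$, then $\log\mathbb P(L\ge k)\sim-\frac{2-\sqrt2}3x^{3/2}$.

The new results are the closed form (1), the local and total variation approximations, the moment formula on the whole range $M\sim n/2$, and the tails. I do not claim novelty for the existence of a weak limit in the window, or for the weak limits outside it. Theorem 1(c) confirms the constant $c_1$ of [11]. Section 8 shows that the formula for $c_2(\lambda)$ in [11] is incorrect.

Truncated generating functions are used as in [2, 11], and the contour near the critical point comes from [5]. The additional idea is to truncate inside the block decomposition and then change variables. All kernels are then summed exactly, and one double integral covers both the bulk and the tails.

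## 2. Counting blocks

For $j\ge3$ and $r\ge0$, let $j!\,b_{j,r}$ be the number of 2-connected graphs on $\{1,\dots,j\}$ with $j+r$ edges. Put
$$Q_j(w)=\sum_{r\ge0}b_{j,r}w^r,\qquad \bar b_{j,r}=\frac{a_rj^{3r-1}}{(3r)!}.$$
Thus $b_{j,0}=\bar b_{j,0}=1/(2j)$ and $\sum_r\bar b_{j,r}n^{-r}=\nu\beta(j\nu)$.

Give a loopless multigraph on $v$ labelled vertices, with edge multiplicities $m_e$, the weight $1/(v!\prod m_e!)$. For $r\geq 1$, let $b_r$ be the total weight of the 2-connected cubic ones on $2r$ vertices, including the triple edge when $r=1$. We use two published results.

**Wright [15], with the constant identified by Voblyĭ [14].** The numbers $b_r$ satisfy Wright's recurrence, which says $3rb_r=a_r$, and
$$b_r\sim\frac1{2\pi e}(3/2)^r(r-1)! . \tag{3}$$

**Kemkes, Sato and Wormald [6, Theorem 2(a)], after Stirling's formula.** Let $\chi(\xi)=e^\xi-1-\xi$, and let $\xi>0$ solve $\xi\chi'(\xi)/\chi(\xi)=2(k+r)/k$. If $r\to\infty$ and $r=o(k)$, then
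$$b_{k,r}\sim\frac{\sqrt3}{2\pi ek}\Big(\frac{2(k+r)}{e\xi^2}\Big)^{k+r}\Big(\frac{e\chi(\xi)}k\Big)^k. \tag{4}$$

Put $Y=\frac{\sqrt2}3(j\nu)^{3/2}$. By (3) and Stirling's formula,
$$\bar b_{j,r}n^{-r}=(1+o_{r\to\infty}(1))\,\frac{\sqrt{3r/\pi}}{ej}\,\frac{Y^{2r}}{(2r)!}. \tag{5}$$
For large $Y$, the sum of these terms is concentrated on $2r\sim Y$. Hence
$$\beta(x)\sim\frac{x^{-1/4}}{2^{5/4}e\sqrt\pi}\exp\Big(\frac{\sqrt2}3x^{3/2}\Big)\qquad(x\to\infty). \tag{6}$$

**Lemma 3.**

(a) We have $b_{j,r}\le\bar b_{j,r}e^{Cr^2/j}$ for $r\le j$, and $b_{j,r}\ge\bar b_{j,r}e^{-Cr^2/j}$ for $r\le j/10$. For fixed $\eta>0$ and $r\ge\eta j$, we have $b_{j,r}\le(C_\eta j)^r$.

(b) For each $\eta>0$ there are $c,C$ such that, for $j\le cn$ and $|nw|\le1+c$,
$$\sum_{r\ge1}b_{j,r}|w|^r\le C\frac{j^2}n\exp\Big(\big(\tfrac{\sqrt2}3+\eta\big)(j\nu)^{3/2}\Big).$$

(c) If $j\to\infty$, $j=o(\sqrt n)$, and $w\in\mathbb C$ satisfies $(nw-1)(1+Y)\to0$, then $Q_j(w)\sim\nu\beta(j\nu)$.

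*Proof.* (a) Let $r\ge1$. Suppressing the vertices of degree two leaves a loopless 2-connected kernel of minimum degree at least three. It has $2r-d$ vertices and $3r-d$ edges for some $d\ge0$.

The kernels with $d=0$ have total weight $b_r$. Note that $\sum_{i\ge3}y^i/i!$ is bounded coefficientwise by $y^3e^y/6$. Counting pairings of half-edges therefore bounds the total weight for a given $d$ by
$$\frac{(6r-2d-1)!!}{(2r-d)!}\,[y^{6r-2d}]\Big(\frac{y^3e^y}6\Big)^{2r-d}\le e_r\frac{(12r)^d}{d!},\qquad e_r:=\frac{(6r-1)!!}{6^{2r}(2r)!}.$$
By (3) and Stirling's formula, $e_r\le Cb_r$. Subdividing the edges contributes a factor at most
$$[t^j]\frac{t^{2r-d}}{(1-t)^{3r-d}}=\binom{j+r-1}{3r-d-1}\le\frac{(j+r)^{3r-1}}{(3r-1)!}\Big(\frac{3r}j\Big)^d.$$
Therefore
$$b_{j,r}\le\bar b_{j,r}\,e^{3r^2/j}\big(1+C(e^{36r^2/j}-1)\big)\le\bar b_{j,r}\,e^{C'r^2/j}.$$

Subdividing every edge of a cubic kernel at least once gives a simple graph. So for $r\le j/10$,
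$$b_{j,r}\ge b_r\binom{j-2r-1}{3r-1}\ge\bar b_{j,r}(1-5r/j)^{3r}\ge\bar b_{j,r}e^{-30r^2/j}.$$
For $\eta j\le r\le j$, the last claim follows from the upper bound and $\bar b_{j,r}\le(Cj^3/r^2)^r$. For $r>j$ it follows from $j!\,b_{j,r}\le(j^2/2)^{j+r}/(j+r)!$.

(b) Choose $\eta'$ and then $c$ small. By (a) and (5), the terms with $r\le\eta'j$ sum to at most
$$\frac Cj\sum_{r\ge1}\frac{((1+\eta)Y)^{2r}}{(2r)!}\le \frac{C'Y^2}je^{(1+\eta)Y}.$$
The other terms sum to at most $\sum_{r\ge1}(2C_{\eta'}j/n)^r=O(j/n)$.

(c) Fix a large $T$. For $r\le T(1+Y)$ we have $r^2/j=O(1/j+j^2/n)\to0$. So $b_{j,r}w^r\sim\bar b_{j,r}n^{-r}$ uniformly in this range.

For $r>T(1+Y)$, the terms $\bar b_{j,r}n^{-r}$ are at most $j^{-1}(C/T)^{2r}$. The same bound holds for $b_{j,r}|w|^r$ when also $r\le j$. The terms $b_{j,r}|w|^r$ with $r>j$ sum to $o(1/j)$ by (a). Since $\nu\beta(j\nu)\ge1/(2j)$, letting $T\to\infty$ finishes the proof. ∎

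## 3. An exact formula

Fix $\ell\ge3$ and $\theta\in[0,1]$. Give a block on $j$ vertices the weight $h_j$, equal to $1$, $\theta$ or $0$ according as $j<\ell$, $j=\ell$ or $j>\ell$. Weight a graph by the product of its block weights.

Let $\mathcal C(z,w)$ be the exponential generating function of weighted connected graphs, with $w$ marking edges, and let $Z=z\partial_z\mathcal C$. Let $\mathcal B$ count weighted blocks with at least two vertices. The classical block decomposition [3, §1.3] gives
$$Z=ze^{\mathcal B'(Z)},\qquad \mathcal C=Z-Z\mathcal B'(Z)+\mathcal B(Z).$$
The second identity follows from the first by differentiating both sides. Put
$$t=wZ,\qquad U(t)=t-\frac{t^2}2,\qquad D(t,w)=\sum_{j=3}^{\ell}h_jQ_j(w)t^j.$$
Then $\mathcal B(Z)=t^2/(2w)+D$, and so
$$wz=te^{-t-wD_t},\qquad \mathcal C=U(t)/w+D-tD_t. \tag{7}$$

Let $N=\binom n2$ and $m=n-M$. For a polynomial $\Gamma(t,w)$ define
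$$\langle\Gamma\rangle_{\ell,\theta}=\frac{n!}{\binom NM}[z^nw^M]\;\Gamma(t,w)\,e^{\mathcal C}.$$
This is nonnegative if $\Gamma$ has nonnegative coefficients.

A graph with a distinguished $k$-vertex block consists of that block, a rooted connected graph at each of its vertices, and a set of other components. If the distinguished block is left unweighted, the generating function is $t^kQ_k(w)e^{\mathcal C}$. Thus, if $X$ counts the $k$-vertex blocks,
$$\langle t^kQ_k\rangle_{k,\theta}=\mathbb E[X\theta^{X-1};\,L\le k].$$
It follows that, for $k\ge3$,
$$\mathbb P(L\le k)=\langle1\rangle_{k,1},\qquad \mathbb P(L=k)=\int_0^1\langle t^kQ_k\rangle_{k,\theta}\,d\theta. \tag{8}$$
Requiring all other blocks to have at most $\ell$ vertices gives
$$\mathbb P(L=k)\ge\langle t^kQ_k\rangle_{\ell,1}\qquad(3\le\ell<k). \tag{9}$$

For fixed $w\ne0$, use (7) to change variables from $z$ to $t$ in Cauchy's formula near $0$. Then extract the coefficient of $w^M$. For an integer $\kappa\ge0$ and a polynomial $P$, this gives
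$$\langle t^\kappa P(w)\rangle_{\ell,\theta}=\frac{n!}{\binom NM}\frac1{(2\pi i)^2}\oint\!\!\oint\Lambda\,R\,P(w)\,\frac{dt}t\frac{dw}w, \tag{10}$$
where
$$\Lambda=t^{\kappa-n}w^me^{nt+U(t)/w},\qquad R=(1-t-wtD_{tt})\,e^{D+(nw-t)D_t}.$$
Since $D$ is a polynomial, any two circles about the origin may be used.

## 4. Estimating the integral

Assume $3\le\ell\le k$ and $\kappa\in\{0,k\}$. Call $\delta$ *admissible* if
$$0.6\max\big(\nu,|\varepsilon|,\sqrt{k/n}\big)\le\delta\le\delta_0,$$
where $\delta_0$ is a small absolute constant. We integrate over
$$|t|=\rho:=e^{-\delta},\qquad |w|=\omega:=U(\rho)/m .$$
Note that $n\omega=1+\varepsilon+O(\delta^2)$ and $n\omega\le1/(1-\varepsilon)$.

Let $\zeta=U(t)/(mw)$. The coordinates $\phi=\arg t$ and $\psi=\arg\zeta$, both in $[-\pi,\pi]$, preserve the uniform measure on the torus. Rescale them by
$$\phi=u/\sqrt{n\delta},\qquad\psi=v/\sqrt n .$$

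Let $\Lambda_0=\Lambda(\rho,\omega)$ and $\Pi_M=(n/e)^n(2M/(en^2))^M$. Stirling's formula gives
$$n!\Big/\binom NM\sim\sqrt2\,\pi e^{3/4}\,n\,\Pi_M. \tag{11}$$
Direct substitution gives $\Pi_M\Lambda_0=e^S$, where $S=ng(\delta)-\kappa\delta$ and
$$g(s)=e^{-s}-1+s+\frac{1-\varepsilon}2\log\frac{1-(1-e^{-s})^2}{1-\varepsilon}+\frac{1+\varepsilon}2\log(1+\varepsilon)-\varepsilon .$$
With $d=1-e^{-s}$, we have
$$g'(s)=\frac{d(d+\varepsilon)}{1+d},\qquad g(s)=\frac{s^3}3+\frac{\varepsilon s^2}2-\frac{\varepsilon^3}6+O\big((|s|+|\varepsilon|)^4\big). \tag{12}$$
Formula (10) becomes
$$\langle t^\kappa P(w)\rangle_{\ell,\theta}=(1+o(1))\frac{e^S}{2\sqrt2\,\pi}\iint\frac\Lambda{\Lambda_0}\,\frac{e^{3/4}R}{\sqrt\delta}\,P(w)\,du\,dv. \tag{13}$$

**Lemma 4.** For admissible $\delta$, on the whole torus,
$$\Big|\frac\Lambda{\Lambda_0}\frac R{\sqrt\delta}\Big|\le C\min(1,\sqrt{\ell\delta})\,e^{-c(u^2+v^2)}.$$
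Consequently, with $\kappa=k$,
$$\mathbb P(L=k)\le C\,Q_k(\omega)\,e^S. \tag{14}$$

*Proof.* We have
$$1\le|\zeta|=\frac{|2-t|}{2-\rho}\le1+\frac{2\rho(1-\cos\phi)}{(2-\rho)^2}.$$
Hence
$$\log\Big|\frac\Lambda{\Lambda_0}\Big|\le-n\rho(1-\cos\phi)\Big(1-\frac{1-\varepsilon}{(2-\rho)^2}\Big)-m(1-\cos\psi).$$
The large bracket equals $2\delta+\varepsilon+O(\delta^2)\ge\delta/4$. So the right side is at most $-c(u^2+v^2)$.

Write $D=D^0+D^+$, where $D^0=\sum_jh_jt^j/(2j)$ counts cycles. Then
$$|D^0|\le\tfrac12\log\min(\ell,1/\delta)+C,\qquad|\partial_t^iD^0|\le C\delta^{-i}\quad(i=1,2).$$
For $j\le k$, admissibility gives $\frac12(j\nu)^{3/2}\le\frac56\delta j$. Since $\sqrt2/3<1/2$, Lemma 3(b) yields
$$|\partial_t^iD^+|\le\frac Cn\sum_jj^{2+i}e^{-\delta j/6}\le\frac{C\delta^{-i}}{n\delta^3}\qquad(i=0,1,2). \tag{15}$$
Also $n\delta^3\ge c$ and $|1-t|+|nw-t|\le C(\delta+|\phi|+|\psi|)$. Together these bounds give
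$$|R|\le C\delta\min(\ell,1/\delta)^{1/2}\,e^{C(|\phi|+|\psi|)/\delta}.$$
Finally $(|\phi|+|\psi|)/\delta\le C(|u|+|v|)$, and the Gaussian factor absorbs this term. The bound (14) follows from (8) and (13). ∎

By Lemma 4, it suffices to evaluate the integrand of (13) at fixed $(u,v)$. Write $t=e^{-s}$, so that $s=\delta-i\phi$. Then $\sqrt n\log|\zeta|=O(\sqrt n\,\phi^2)\to0$, and therefore $m(\zeta-1-\log\zeta)\to-v^2/4$. Also $\arg U(t)=O(|1-t|^2)=O(\delta^2)$. Thus
$$\frac\Lambda{\Lambda_0}=\exp\Big(ng(s)-\kappa s-S-\frac{v^2}4+o(1)\Big),\qquad nw=1+\varepsilon+o(\delta). \tag{16}$$
Integration over $v$ changes the constant $1/(2\sqrt2\,\pi)$ in (13) to $1/\sqrt{2\pi}$. The following estimates are uniform in $\theta$.

### Bounded parameters

**Proposition 5.** Suppose $\lambda$ and $x$ are bounded and $\ell\to\infty$. Put $y=\ell\nu$. Then
$$\langle1\rangle_{\ell,\theta}=J_\lambda(y,0)+o(\sqrt y),\qquad\langle t^kQ_k\rangle_{\ell,\theta}=\nu\beta(x)\big(J_\lambda(y,x)+o(\sqrt y)\big).$$

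*Proof.* Take $\delta=a\nu$ with $a$ a large constant. Then $s=\sigma\nu$, where $\sigma=a-iu/\sqrt a$. By (12), $ng(s)=K_\lambda(\sigma)+o(1)$.

We have $\sum_{j=3}^\ell h_j/(2j)=\frac12(\log\ell+\gamma)-\frac34+o(1)$. The remaining sums in $D$ and its derivatives are Riemann sums. Lemma 3(c) applies when $j\nu$ is bounded below, and Lemma 3(b) controls small $j\nu$. We obtain
$$D=-\tfrac12\log\nu-\tfrac34+B_y(\sigma)+o(1),$$
$$\nu D_t=-B_y'(\sigma)+o(1),\qquad\nu^2D_{tt}=B_y''(\sigma)+o(1).$$
Since $nw-t=\nu(\lambda+\sigma+o(1))$, it follows that
$$\frac{e^{3/4}R}{\sqrt\delta}=\frac1{\sqrt a}(\sigma-B_y'')\,e^{B_y-(\sigma+\lambda)B_y'}+o(\sqrt y).$$
Also $Q_k(w)\sim Q_k(\omega)\sim\nu\beta(x)$ by Lemma 3(c), and $|Q_k(w)|\le Q_k(\omega)$ everywhere on the torus. Divide (13) by $\sqrt y$ or by $\nu\beta(x)\sqrt y$, respectively, and apply dominated convergence. ∎

### The saddle point

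For real $0<\kappa\le k\le cn$, let $\delta_\kappa$ and $\tilde\delta_\kappa$ be the positive solutions of
$$ng'(\delta_\kappa)=\kappa,\qquad n\tilde\delta_\kappa(\tilde\delta_\kappa+\varepsilon)=\kappa .$$
By (12), $d=1-e^{-\delta_\kappa}$ solves $d^2+(\varepsilon-\kappa/n)d=\kappa/n$. The positive root is decreasing and 1-Lipschitz in the linear coefficient. So $\tilde\delta_\kappa\le d\le\tilde\delta_\kappa+\kappa/n$, and
$$0\le\delta_\kappa-\tilde\delta_\kappa\le C(k/n+\varepsilon^2). \tag{17}$$

The saddle value $S_\kappa=ng(\delta_\kappa)-\kappa\delta_\kappa$ has derivative $-\delta_\kappa$ in $\kappa$. If $\varepsilon\le0$, its limit at $\kappa=0$ is $ng(-\log(1+\varepsilon))=0$. If $\varepsilon>0$, that limit is $ng(0)=-\lambda^3/6+O(n\varepsilon^5)$. Hence
$$S_k=-\frac{\lambda_+^3}6+O(n\varepsilon_+^5)-\int_0^k\delta_\kappa\,d\kappa. \tag{18}$$
With $\sigma$ as in Theorem 2(b), we have $\tilde\delta_k=\sigma\nu$. The same differentiation gives
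$$K_\lambda(\sigma)-x\sigma=-\frac{\lambda_+^3}6-\int_0^k\tilde\delta_\kappa\,d\kappa. \tag{19}$$

**Proposition 6.** Suppose $k\to\infty$, $k=o(n)$, $x\ge\lambda_+^2$ and $x+|\lambda|\to\infty$. Then $\delta:=\delta_k\sim\sigma\nu$, and
$$\langle t^k\rangle_{k,\theta}\sim\sqrt{\frac\delta{2\delta+\varepsilon}}\exp\Big(S_k+\frac k{2n\delta^2}-\mathcal E(k\delta)\Big). \tag{20}$$
If also $k^2/n+k\varepsilon^2\to0$, then $\mathbb P(L=k)\sim\nu f_\lambda^*(x)$.

*Proof.* The condition $x\ge\lambda_+^2$ gives
$$\tfrac{\sqrt5-1}2\max(|\lambda|,\sqrt x)\le\sigma\le|\lambda|+\sqrt x .$$
By (17), $\delta$ is admissible, $\delta\sim\sigma\nu\to0$, and $n\delta^3\to\infty$.

Fix $(u,v)$. Then $\phi=o(\delta)$. Since $ng'(\delta)=k$ and $n\phi^3\to0$,
$$ng(s)-ks-S_k=-\frac{2\delta+\varepsilon}{2\delta}u^2+o(1).$$
By (15), $D^+$ and $\delta D^+_t$ tend to zero. Also $wD_{tt}=O(1/(n\delta^2))=o(\delta)$. Summing the cycle terms gives
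$$D^0=-\tfrac12\log\delta-\tfrac34-\mathcal E(k\delta)+o(1),\qquad\delta D_t^0=\tfrac12(1-e^{-k\delta})+o(1).$$
Further,
$$\frac{nw-t}\delta=\frac{\varepsilon+\delta}{\delta}+o(1)=\frac k{n\delta^2}+o(1),\qquad\frac k{n\delta^2}e^{-k\delta}\le\frac1{n\delta^3}\to0 .$$
Hence
$$e^{3/4}R/\sqrt\delta\sim\exp\big(k/(2n\delta^2)-\mathcal E(k\delta)\big).$$
This has the order $\min(1,\sqrt{k\delta})$ of the bound in Lemma 4. Dominated convergence in (13) proves (20).

Under the extra hypothesis, $k\delta^2\to0$ and $\delta^2x^3=(k\delta^2)(k^2/n)\to0$. By (16) and Lemma 3(c), $Q_k(w)\sim Q_k(\omega)\sim\nu\beta(x)$. Inserting $Q_k$ therefore multiplies (20) by $\nu\beta(x)$.

Finally, (17)–(19) and $n\varepsilon_+^5\le k|\varepsilon|^3$ give $S_k=K_\lambda(\sigma)-x\sigma+o(1)$. Also $|\mathcal E(k\delta)-\mathcal E(x\sigma)|\le|\log(\delta/(\sigma\nu))|\to0$. Now apply (8). ∎

## 5. Proof of Theorem 2(a) and (b)

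**Positivity.** As $y\to0$, dominated convergence in (1) gives
$$J_\lambda(y,x)/\sqrt y\to e^{\gamma/2}H_\lambda(x),\qquad H_\lambda(x):=\frac1{i\sqrt{2\pi}}\int_{a-i\infty}^{a+i\infty}\sigma e^{K_\lambda(\sigma)-x\sigma}d\sigma, \tag{21}$$
locally uniformly in $\lambda$ and $x\ge0$. Shifting $\sigma$ by $\lambda/2$ and writing $z=x+\lambda^2/4$, we find
$$H_\lambda(x)=\sqrt{2\pi}\,e^{\lambda x/2-\lambda^3/12}\Big(-\mathrm{Ai}'(z)-\frac\lambda2\mathrm{Ai}(z)\Big).$$
This is positive, because $-\mathrm{Ai}'(z)>\sqrt z\,\mathrm{Ai}(z)$ for $z\ge0$. For $z>0$, that is the standard inequality $K_{2/3}>K_{1/3}$ between modified Bessel functions.

By (8), (9) and Proposition 5, $J_\lambda(x,x)\ge J_\lambda(y,x)$ for $0<y<x$. Taking $y$ small shows that $f_\lambda(x)>0$. By (21), $J_\lambda(x,x)/\sqrt x$ extends to a positive continuous function of $(\lambda,x)\in\mathbb R\times[0,\infty)$. So (8) and Proposition 5 prove (a) when $x+|\lambda|$ is bounded.

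**Part (b).** Let $(\lambda_i,x_i)$ be a sequence as in (b). For each $i$, choose $n_i$ very large. Choose integers $M_i,k_i$ whose parameters approximate $\lambda_i$ from below and $x_i$ from above. By the bounded case and continuity, we can arrange that:

* $\mathbb P(L=k_i)/(\nu f_{\lambda_i}(x_i))$ is within $1/i$ of $1$;
* the rounding changes $f^*$ by a factor within $1/i$ of $1$;
* $k_i\ge i$ and $k_i^2/n_i+k_i\varepsilon_i^2\le1/i$.

Proposition 6 applies to this sequence and gives $f_{\lambda_i}(x_i)\sim f^*_{\lambda_i}(x_i)$.

**Part (a).** By passing to subsequences, it remains to treat $x+|\lambda|\to\infty$. The hypotheses then imply $x\ge\lambda_+^2$ eventually. Proposition 6 and part (b) give the result. ∎

## 6. Tail bounds and proof of Theorem 2(c)

For each fixed $c>0$ there is $c'>0$ such that, for large $n$,
$$\mathbb P(L\ge cn)\le e^{-c'n}. \tag{22}$$
To see this, take $p=M/N$ and $j=\lceil cn\rceil-1$. The usual exploration shows that a given vertex of $G(n,p)$ lies in a component with more than $j$ vertices with probability at most
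$$\mathbb P\big(\mathrm{Bin}(n-1,1-(1-p)^j)\ge j\big).$$
The binomial mean is $(1-e^{-c}+o(1))n$, so this probability is exponentially small. Sum over the vertices and condition on having $M$ edges, an event of probability at least $1/(N+1)$. This proves (22).

For any $\eta>0$, Lemma 3(b) gives
$$Q_k(\omega)\le \frac{C_\eta}k\exp\Big(\big(\tfrac{\sqrt2}3+\eta\big)x^{3/2}\Big)\qquad(k\le c_\eta n). \tag{23}$$
Put $\Delta=\max(\nu,|\varepsilon|)$. For $100n\Delta^2\le k\le cn$, use $\delta=\sqrt{k/n}$ in (14). By (12),
$$S=x^{3/2}\Big(-\frac23+\frac\varepsilon{2\delta}-\frac{\varepsilon^3}{6\delta^3}+O(\delta)\Big). \tag{24}$$
For small $c$ this is at most $-0.6x^{3/2}$. Therefore
$$\mathbb P(L=k)\le\frac Ck\,e^{-x^{3/2}/10}\qquad(100n\Delta^2\le k\le cn). \tag{25}$$

If $\lambda\le-1$, use instead $\delta=\delta_k$. By (17), $\delta_\kappa\ge\max(|\varepsilon|,\sqrt{\kappa/n})$. So $\delta_k$ is admissible, and (18) gives $S_k\le-0.1|\varepsilon|k-0.6x^{3/2}$. Hence
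$$\mathbb P(L=k)\le\frac Ck\,e^{-|\varepsilon|k/10}\qquad(\lambda\le-1,\ 3\le k\le cn). \tag{26}$$

Now let $\lambda=O(1)$, $x\to\infty$ and $k=o(n)$. Sum (14) over the sizes between $k$ and $c_\eta n$, using (23) and (24), and add (22). Letting $\eta\to0$ gives
$$\mathbb P(L\ge k)\le\exp\Big(-\big(\tfrac{2-\sqrt2}3-o(1)\big)x^{3/2}\Big). \tag{27}$$

In Theorem 2(b) we have
$$K_\lambda(\sigma)-x\sigma=-\tfrac23(x+\lambda^2/4)^{3/2}+\tfrac{\lambda x}2-\tfrac{\lambda^3}{12}.$$
Also $\sigma\sim\sqrt x$. Together with (6), this yields
$$f_\lambda(x)\sim\frac{x^{-1/4}}{2^{7/4}\sqrt{\pi e}}\exp\Big(-\frac{2-\sqrt2}3x^{3/2}+\frac\lambda2x-\frac{\lambda^2}4x^{1/2}-\frac{\lambda^3}{12}\Big). \tag{28}$$

Suppose $k=o(\sqrt n)$. Sum Theorem 2(a) over $[k,2k]$; larger sizes are negligible by (27). The logarithmic derivative of the right side of (28) is asymptotic to $-\sqrt x/(2+\sqrt2)$, and $\nu\sqrt x\to0$. So the sum is asymptotic to $(2+\sqrt2)x^{-1/2}f_\lambda(x)$. This proves (2).

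It remains to match (27) from below when $n^{2/5}\le k=o(n)$. By (8), $\mathbb P(L=k)=\sum_rp_{k,r}$, where
$$p_{k,r}:=b_{k,r}\int_0^1\langle t^kw^r\rangle_{k,\theta}\,d\theta\ge0 .$$
For $r\le M$, the definition of the brackets gives
$$p_{k,r}=b_{k,r}\frac{\binom N{M-r}}{\binom NM}\int_0^1\langle t^k\rangle^{(M-r)}_{k,\theta}\,d\theta, \tag{29}$$
where the superscript means that $M$ is replaced by $M-r$.

Take $r=\lceil Y/2\rceil$ with $Y=\frac{\sqrt2}3x^{3/2}$, so that $r=o(k)$. The ratio of binomial coefficients is $n^{-r}e^{o(r)}$. Lemma 3(a) and (5) give $b_{k,r}n^{-r}=e^{(1+o(1))Y}$.

Since $\varepsilon-2r/n=o(\sqrt{k/n})$, Proposition 6 applies to $M-r$, with $\delta\sim\sqrt{k/n}$. By (12), the integral in (29) is $\exp(-(\frac23+o(1))x^{3/2})$. So the single term $p_{k,r}$ matches (27). ∎

## 7. Proof of Theorem 1

### The window

Let $\lambda\to\lambda_0\in\mathbb R$. By (8) and Proposition 5,
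$$\mathbb P(L\le k)=F_{\lambda_0}(x)+o(1),\qquad\nu^{-1}\mathbb P(L=k)=f_{\lambda_0}(x)+o(1),$$
locally uniformly for $x\in(0,\infty)$. Summation gives $F_{\lambda_0}'=f_{\lambda_0}$.

By (21), $F_{\lambda_0}(0+)=0$. By (22) and (25), $F_{\lambda_0}(\infty)=1$. Positivity was shown in Section 5, so (a) holds. By (21) and (28), small and large values of $k\nu$ contribute negligibly to $\sum_k P_k$. This gives the middle case of (b).

### Below the window

Let $\lambda\to-\infty$ and $|\varepsilon|k\to y\in(0,\infty)$. All hypotheses of Proposition 6 hold. We have $x\to0$ and $\sigma\sim|\lambda|$, and (19) gives $K_\lambda(\sigma)-x\sigma\to-y$. Thus
$$\mathbb P(L=k)\sim|\varepsilon|\,\frac{e^{-y-\mathcal E(y)}}{2y}.$$
The fraction is the derivative of $e^{-\mathcal E(y)}$, so it is a probability density. Also $\sum_kP_k\to1$. Scheffé's lemma gives the first case of (b).

### Above the window

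Let $\lambda\to+\infty$. Put $c_0=1+\varepsilon$ and $\xi_0=c_0-\rho_0$. Since $\rho_0=1-\varepsilon+\frac23\varepsilon^2+O(\varepsilon^3)$,
$$k_0=\frac{n\xi_0(1-\rho_0)}{c_0}\sim2\varepsilon^2n,\qquad r_0:=\frac{n\xi_0^2}{2c_0}-k_0\sim\frac23\varepsilon^3n\to\infty .$$

Let $k\sim k_0$ and $r\sim r_0$. Proposition 6 applies to $M-r$, with saddle $\rho=e^{-\delta}$ and $\delta\sim\varepsilon$. The factor multiplying $e^{S_k}$ in (20) tends to $e/\sqrt3$. Combining (4), (11), (20) and (29), we get
$$p_{k,r}\sim\frac{e^{\Psi(k,r)}}{2\pi k},$$
where
$$e^{\Psi}=\Pi_M\Big(\frac{2(k+r)}{e\xi^2}\Big)^{k+r}\Big(\frac{e\rho\chi(\xi)}k\Big)^k\Big(\frac{eU(\rho)}{m+r}\Big)^{m+r}\rho^{-n}e^{n\rho}. \tag{30}$$
The equations defining $\xi$ and $\rho$ are
$$\frac{\xi\chi'(\xi)}{\chi(\xi)}=\frac{2(k+r)}k,\qquad k+(m+r)\frac{\rho(1-\rho)}{U(\rho)}=n(1-\rho). \tag{31}$$
They say that (30) is stationary in $\xi$ and $\rho$. Treating $k,r$ as real variables, we therefore have
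$$\Psi_k=\log\frac{2(k+r)\rho\chi(\xi)}{k\xi^2},\qquad\Psi_r=\log\frac{2(k+r)U(\rho)}{\xi^2(m+r)}.$$

The definitions give
$$e^{\xi_0}=\frac{c_0}{\rho_0},\qquad\chi(\xi_0)=\frac{\xi_0(1-\rho_0)}{\rho_0},\qquad m+r_0=\frac{nU(\rho_0)}{c_0}.$$
So $(\xi_0,\rho_0)$ solves (31) at $(k_0,r_0)$. The three large brackets in (30) then equal $n/(ec_0)$, $ec_0/n$ and $ec_0/n$. It follows that $\Psi=\Psi_k=\Psi_r=0$ at $(k_0,r_0)$.

For the second derivatives, note that $\xi=6r/k+O((r/k)^2)$ is an analytic function of $r/k$. Hence $\Psi_k=3r/k+O((r/k)^2)-\delta$, with an error term analytic in $r/k$. By (12), applied with $\varepsilon-2r/n$ in place of $\varepsilon$, we have $\partial_k\delta\sim1/(3\varepsilon n)$ and $\partial_r\delta=O(1/n)$. Thus, whenever $k\sim k_0$ and $r\sim r_0$,
$$\Psi_{kk}\sim-\frac{3r}{k^2}-\frac1{3\varepsilon n}\sim-\frac5{6\varepsilon n},\qquad\Psi_{kr}\sim\frac3k\sim\frac3{2\varepsilon^2n},\qquad\Psi_{rr}\sim-\frac2r\sim-\frac3{\varepsilon^3n}.$$

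Write $k=k_0+X\sqrt{\varepsilon n}$ and $r=r_0+W\sqrt{\varepsilon^3n}$. Uniformly for bounded $X,W$, Taylor's formula gives
$$p_{k,r}\sim\frac1{\varepsilon^2n}\cdot\frac1{4\pi}\exp\Big(-\frac5{12}X^2+\frac32XW-\frac32W^2\Big).$$
The first factor is the area of a lattice cell. The rest is a Gaussian density of total mass one, whose $X$-marginal has variance $12$. The $p_{k,r}$ are nonnegative and have total mass at most one. Scheffé's lemma, followed by summation over $r$, gives the last case of (b).

### Moments

Rescale $L$ by $1/|\varepsilon|$, $n^{1/3}$ or $\varepsilon^2n$ in the three regimes. By (22), (25) and (26), every positive moment of the rescaled variable is bounded. So (b) implies convergence of moments:
$$\mathbb EL^q\sim\begin{cases}|\varepsilon|^{-q}\int_0^\infty qy^{q-1}(1-e^{-\mathcal E(y)})\,dy&\text{if }\lambda\to-\infty,\\ n^{q/3}\mu_q(\lambda_0)&\text{if }\lambda\to\lambda_0\in\mathbb R,\\ (2\varepsilon^2n)^q&\text{if }\lambda\to+\infty.\end{cases} \tag{32}$$

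Take any real sequence $\lambda_i$ with a finite or infinite limit. Put $M_i=\lfloor\frac{n_i}2(1+\lambda_in_i^{-1/3})\rfloor$. By the middle line of (32), we can choose $n_i\ge i$ so large that $|\lambda_i|n_i^{-1/3}\le1/i$ and $\mathbb EL^q/(n_i^{q/3}\mu_q(\lambda_i))$ is within $1/i$ of $1$.

Applying (32) to this sequence shows that $\mu_q$ is continuous and has the stated asymptotics at $\pm\infty$. Each line of (32) now says $\mathbb EL^q\sim\mu_q(\lambda)n^{q/3}$. Every sequence $M\sim n/2$ has a subsequence in one of the three regimes, so (c) follows. ∎

## 8. Comparison with the formula in [11]

This section refers to the arXiv version of [11]. Its Theorem 2 gives
$$c_2(\lambda)=\frac1\alpha\int_0^\infty\Big(1-\sqrt{2\pi}\,e^{-\mathcal E(u)}\sum_{r\ge0}A(3r+\tfrac12,\lambda)\sum_de_{r,d}(e^{-u})\Big)du,\qquad\lambda=\alpha^{-1}-\alpha .$$
Here $\sum_de_{r,d}(z)$ is a nonnegative combination of the powers $(1-z)^i$ with $i\le2r$. Its coefficients are meant to enumerate all cubic kernels of excess $r$, and so to sum to $e_r$. Read literally, the printed recursion omits kernels whose components have different numbers of bridges, and the integral diverges. We consider the intended reading.

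By [5, §§13–14], the numbers $\sqrt{2\pi}\,e_rA(3r+\frac12,\lambda)$ form the limit law of the total excess. Its mean is $O(\lambda^3)$ as $\lambda\to+\infty$. Since $1-(1-z)^i\le iz$, the integrand is at most
$$1-e^{-\mathcal E(u)}+\min(1,C\lambda^3e^{-u}).$$
As $\alpha^{-1}\sim\lambda$, that formula gives $c_2(\lambda)=O(\lambda\log\lambda)$. By Theorem 1(c), the true constant is asymptotic to $2\lambda^2$. The formula therefore fails for all large $\lambda$.

One cause is Lemma 5 of [11], which replaces the truncation of $(1-z)^{-3r}$ at degree $k$ by $(1-z^k)(1-z)^{-3r}$. The correct statement, for every real $\lambda$, is
$$\lim_{n\to\infty}n^{-1/3}\,\mathbb EL=\int_0^\infty\big(1-F_\lambda(x)\big)\,dx .$$
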